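# The girth threshold for optimal strong edge-colouring of planar graphs is 2σ + O(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma(G)=\max_{xy\in E(G)}(\deg x+\deg y-1)$. Chang and Duh proved that a planar graph with $\sigma\ge\max\{5,\Delta+2\}$ has strong chromatic index exactly $\sigma$ if its girth is at least $5\sigma+16$, or at least $5\sigma+1$ when $\sigma\ge 8$. We prove that girth $2\sigma+90$ suffices and that girth $2\sigma-8$ does not. Likewise, the least girth that guarantees a strong $(2\Delta-1)$-edge-colouring of a planar graph lies between $4\Delta-7$ and $4\Delta+88$. The previous upper bound was $10\Delta-4$.

## 1. Introduction

An edge-colouring is *strong* if any two edges that share a vertex, or are joined by a third edge, have different colours. The least number of colours in such a colouring is the strong chromatic index $\chi'_s(G)$. Always $\chi'_s(G)\ge\sigma(G)$, with equality for trees. We ask how large the girth of a planar graph must be to force equality.

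### Previous results

A planar graph of maximum degree $\Delta$ has $\chi'_s\le 2\Delta-1$ if its girth is at least

- $40\lfloor\Delta/2\rfloor+1$, for $\Delta\ge3$ (Borodin and Ivanova [1]);
- $10\Delta+46$, for $\Delta\ge4$ (Chang, Montassier, Pêcher and Raspaud [3]);
- $10\Delta-4$, for $\Delta\ge4$ (Wang and Zhao [9]).

DeOrsey et al. [5] obtained girth 30 for $\Delta=3$ and girth 28 for $\Delta=4$. See also the survey [4, §4.3].

Chang and Duh [2] proved that $\chi'_s(G)=\sigma$ if $G$ is planar, $\sigma=\sigma(G)\ge\max\{5,\Delta+2\}$, and the girth is at least $5\sigma+16$. They refined this to $5\sigma+1$ for $\sigma\ge8$, and showed that the condition $\sigma\ge\Delta+2$ cannot be dropped.

To our knowledge, $10\Delta-4$ and $5\sigma+1$ are the best general bounds so far. The standard obstructions, odd cycles with pendant edges [6], show only that girth about $\sigma$ is necessary.

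### New results

**Theorem 1.** *Let $n\ge5$ be an integer. If $G$ is planar with $\sigma(G)\le n$, $\Delta(G)\le n-2$ and girth at least $2n+90$, then $\chi'_s(G)\le n$.*

**Theorem 2.** *For every $\sigma\ge7$ there is a planar graph $G$ of girth $4\lceil\sigma/2\rceil-8$ with $\sigma(G)=\sigma$, $\Delta(G)=\lfloor\sigma/2\rfloor+1$ and $\chi'_s(G)>\sigma$.*

**Corollary 3.** *Let $G$ be planar, with $\sigma=\sigma(G)$ and $\Delta=\Delta(G)$.*

1. *If $\sigma\ge\max\{5,\Delta+2\}$ and the girth is at least $2\sigma+90$, then $\chi'_s(G)=\sigma$. For each $\sigma\ge7$, girth at least $2\sigma-8$ does not suffice.*
2. *If $\Delta\ge3$ and the girth is at least $4\Delta+88$, then $\chi'_s(G)\le2\Delta-1$. For each $\Delta\ge4$, girth at least $4\Delta-8$ does not suffice.*
3. *If $\sigma\ge4$ and the girth is at least $2\sigma+92$, then $\chi'_s(G)\le\sigma+1$.*

*Proof.* Apply Theorem 1 with $n=\sigma$, $n=2\Delta-1$ and $n=\sigma+1$, respectively. In part 3, star components are trivial, and every other component has maximum degree at most $\sigma-1$. The negative statements follow from Theorem 2, with $\sigma=2\Delta-1$ in part 2. ∎

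Parts 1 and 2 determine both thresholds up to an additive constant. The upper bounds improve the earlier ones for all $\sigma\ge30$ and all $\Delta\ge16$. For smaller values the earlier upper bounds remain better, and we have not optimised the constant 90. Part 3 improves the bound $5\sigma+6$ of [2] for large $\sigma$.

### Method and related work

The earlier general bounds come from extending a colouring over one long path. We extend over many paths simultaneously. Each end of each path receives a linear order of the colours. These orders are built from the outside in, two colours per round. Each round follows a forest supplied by the matroid union theorem.

Describing a colouring by the sets of colours at the vertices follows [2, 3, 9]. For $2\Delta-1$ colours, this amounts to a *locally injective* homomorphism to the Kneser graph $KG(2\Delta-1,\Delta-1)$. Ordinary homomorphisms to this graph were recently obtained for planar graphs of girth $4\Delta+O(1)$ by Wu and Lu [10], and they also follow from Naserasr [7]. Those results give neither local injectivity nor varying set sizes, and we do not use them.

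Besides Euler's formula, we use two known results.

**Fact A** (Wang and Zhao [9, §2.1]; see also [1]). *Let $u,v$ be vertices of the Petersen graph, possibly equal. Let $e$ be an edge at $u$ and $f$ an edge at $v$. There is a non-backtracking walk of length 7 from $u$ to $v$ whose first edge is not $e$ and whose last edge is not $f$.*

**Fact B** (matroid union, due to Edmonds and Nash-Williams; see [8, Ch. 42]). *Consider $k$ matroids on a finite set $E$, with rank functions $\mathrm{rk}_1,\dots,\mathrm{rk}_k$. Then $E$ can be partitioned into sets $I_1,\dots,I_k$, with $I_t$ independent in the $t$-th matroid, if and only if $|Z|\le\sum_t\mathrm{rk}_t(Z)$ for all $Z\subseteq E$.*

## 2. Weighted graphs and paths

In Sections 2–5, $\Omega$ is a set of $n\ge5$ colours, $X^c$ denotes $\Omega\setminus X$, and
$$k=\lfloor (n-5)/2\rfloor,\qquad\text{so that } n\in\{2k+5,\,2k+6\}.$$

An *$n$-weighting* of a graph $H$ is a map $d:V(H)\to\mathbb Z$ such that
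$$\max\{3,\deg_H v\}\le d(v)\le n-2\quad(v\in V(H)),\qquad d(u)+d(v)\le n+1\quad(uv\in E(H)).$$
Its restriction to a subgraph is again an $n$-weighting.

A *colouring* of $(H,d)$ assigns to each vertex $v$ a set $C(v)\subseteq\Omega$ of size $d(v)$, subject to two conditions.

- For each edge $uv$, the set $C(u)\cap C(v)$ has exactly one element, called the colour of $uv$.
- Edges sharing a vertex have different colours.

The resulting edge-colouring is strong. Indeed, if the edges $xu$ and $vy$ of a path $xuvy$ both had colour $c$, then $c\in C(u)\cap C(v)$, so $uv$ would have colour $c$ too.

For $G$ as in Theorem 1, $d(v)=\max\{3,\deg v\}$ is an $n$-weighting. Since $2n+90\ge4k+100$, Theorem 1 follows from the next statement.

**Theorem 4.** *Every $n$-weighted planar graph of girth at least $4k+100$ has a colouring.*

**Lemma 5.** *If $\deg_H v\le1$, then every colouring of $H-v$ extends to $H$. In particular, every $n$-weighted tree has a colouring.*

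*Proof.* The case of an isolated vertex is trivial, so let $u$ be the neighbour of $v$. At most $d(u)-1$ edges at $u$ are coloured, so some $a\in C(u)$ appears on none of them. Let $C(v)$ consist of $a$ and $d(v)-1\le n-d(u)$ colours outside $C(u)$. ∎

Define the *overlap* of $X,Z\subseteq\Omega$ by
$$\operatorname{ov}(X,Z)=\min\{\,|X\cap Z|,\ |X^c\cap Z^c|+1\,\}.$$
The two terms sum to at most $n+1$, so always $\operatorname{ov}(X,Z)\le k+3$.

**Lemma 6.** *Let $r\ge0$ and let $x_0x_1\dots x_{2r+7}$ be an $n$-weighted path. Let $X,Z\subseteq\Omega$ have sizes $d(x_0)$ and $d(x_{2r+7})$, and let $\alpha\in X$ and $\alpha'\in Z$. Suppose that $\operatorname{ov}(X,Z)\le r+3$. If $r=0$, suppose also that $\operatorname{ov}(X,Z)\ge1$.*

*Then the path has a colouring with $C(x_0)=X$ and $C(x_{2r+7})=Z$, in which the first edge is not coloured $\alpha$ and the last edge is not coloured $\alpha'$.*

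*Proof.* We use induction on $r$.

**The case $r=0$.** Put $i=\operatorname{ov}(X,Z)\in\{1,2,3\}$. Either $|X\cap Z|=i$ or $|X^c\cap Z^c|=i-1$. Since $|X|,|Z|\ge3$ and $|X^c|,|Z^c|\ge2$, in both cases each of $X\setminus Z$ and $Z\setminus X$ has at least $3-i$ elements.

Form a 5-set $R$ from $i$ elements of $X\cap Z$, $i-1$ elements of $X^c\cap Z^c$, and $3-i$ elements of each of $X\setminus Z$ and $Z\setminus X$. Then $|X\cap R|=|Z\cap R|=3$. The sets $X\setminus R$ and $Z\setminus R$ are disjoint or together cover $\Omega\setminus R$. Hence we can order $\Omega\setminus R$ so that $X\setminus R$ is an initial segment and $Z\setminus R$ is a final segment.

The 3-subsets of $R$, adjacent when they share exactly one element, form the Petersen graph. Label each edge by the shared element. The three edges at any vertex then have distinct labels. By Fact A there is a non-backtracking walk $B_0,\dots,B_7$ from $X\cap R$ to $Z\cap R$ whose first label is not $\alpha$ and whose last label is not $\alpha'$.

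Let $C(x_j)$ consist of $B_j$ together with the first $d(x_j)-3$ elements of $\Omega\setminus R$ if $j$ is even, or the last $d(x_j)-3$ elements if $j$ is odd. Consecutive segments are disjoint, because $d(x_j)+d(x_{j+1})-6\le n-5$. This is the required colouring.

**The case $r\ge1$.** Put $p=d(x_2)$. Call $Y$ *admissible* if $Y=(X\setminus U)\cup T$, where
$$U\subseteq X,\quad U\ne\{\alpha\},\quad T\subseteq X^c,\quad |U|=1+\max\{0,|X|-p\},\quad |T|=1+\max\{0,p-|X|\}.$$
Admissible sets exist, since the prescribed sizes satisfy $|U|\le|X|-2$ and $|T|\le|X^c|-1$. They have size $p$, and $\min\{|U|,|T|\}=1$. We claim that some admissible $Y$ satisfies
$$1\le\operatorname{ov}(Y,Z)\le r+2. \tag{1}$$

Choose an admissible $Y$ minimising $|Y\cap Z|$. If $U\subseteq Z$ and $T\cap Z=\emptyset$, then both terms in the overlap decrease on passing from $X$ to $Y$, so $\operatorname{ov}(Y,Z)\le r+2$. Otherwise at least one of the following applies. Each follows from minimality by exchanging one element.

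- If $T\cap Z\ne\emptyset$, then $X^c\cap Z^c\subseteq T$, and so $Y^c\cap Z^c=U\setminus Z$.
- If $U\not\subseteq Z$, then $(X\cap Z)\setminus U\subseteq\{\alpha\}$, and so $Y\cap Z\subseteq\{\alpha\}\cup(T\cap Z)$.

If exactly one applies, then $\operatorname{ov}(Y,Z)\le1$. If both apply, then $\operatorname{ov}(Y,Z)\le1+\min\{|U|,|T|\}=2$. Thus (1) holds unless $Y\cap Z=\emptyset$.

Suppose that $Y\cap Z=\emptyset$. If $Z\not\subseteq X$, replace an element of $T$ by an element of $Z\setminus X$. If $Z\subseteq X$, then $Z\subseteq U$, so $|U|\ge3$, and we replace one element of $Z$ in $U$ by an element of $X\setminus U$. In both cases the new admissible set meets $Z$ in exactly one element. This proves the claim.

Take $Y$ satisfying (1), and choose $a\in U\setminus\{\alpha\}$ and $b\in T$. Since $|X\cup Y|=\max\{|X|,p\}+1$, we have $d(x_1)-2\le n-|X\cup Y|$. Let $C(x_1)$ consist of $a$, $b$ and $d(x_1)-2$ colours outside $X\cup Y$, and let $C(x_2)=Y$. The first two edges get the distinct colours $a$ and $b$. Finish by applying the induction hypothesis to $x_2\dots x_{2r+7}$, with $Y,b$ in place of $X,\alpha$. ∎

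## 3. Linear orders of the colours

For a linear order $\pi$ of $\Omega$, let $\pi[j]$ be the set of its first $j$ elements. For $0\le t\le k$, let $P^t(\pi)$ be the set of its first $t+3$ elements, and $N^t(\pi)$ the set of its last $t+2$ elements. These two sets are disjoint.

Call two orders $\pi,\pi'$ *$r$-opposed* if, for all $0\le t\le k$,
$$|P^t(\pi)\cap N^t(\pi')|\ge t-r\qquad\text{and}\qquad|N^t(\pi)\cap P^t(\pi')|\ge t-r.$$

**Lemma 7.** *If $\pi,\pi'$ are $r$-opposed and $3\le a,b\le n-2$, then $\operatorname{ov}(\pi[a],\pi'[b])\le r+3$.*

*Proof.* Suppose first that $a+b\le n+1$. By symmetry assume $a\le b$, and put $t=a-3\in[0,k]$. Then $\pi[a]=P^t(\pi)$. The set $N^t(\pi')$ has size $a-1\le n-b$, so it is disjoint from $\pi'[b]$. Hence $|\pi[a]\cap\pi'[b]|\le(t+3)-(t-r)=r+3$.

Now suppose that $a+b\ge n+2$. By symmetry assume $a\ge b$, and put $t=n-2-a\in[0,k]$. Then $\pi[a]^c=N^t(\pi)$. The set $P^t(\pi')$ has size $n+1-a\le b$, so it is contained in $\pi'[b]$. Hence $|\pi[a]^c\cap\pi'[b]^c|\le(t+2)-(t-r)=r+2$. ∎

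The next lemma is the step used to build opposed orders. It is essential to track both intersections: if one of them cannot be increased, the other forces it to be large already.

**Lemma 8.** *Let $1\le t\le k$. Let $P,N\subseteq\Omega$ be disjoint sets of sizes $t+2$ and $t+1$. Let $P',N'\subseteq\Omega$ be disjoint sets of sizes $t+3$ and $t+2$. Suppose that $|P\cap N'|\ge\tau$ and $|N\cap P'|\ge\tau$. Then there are distinct colours $c,c'\notin P\cup N$ with*
$$|(P\cup\{c\})\cap N'|\ge\tau+1\qquad\text{and}\qquad|(N\cup\{c'\})\cap P'|\ge\tau+1.$$

*Proof.* The set $U=(P\cup N)^c$ has $n-2t-3\ge2$ elements. If $N'\cap U=\emptyset$, then already
$$|P\cap N'|=t+2-|N\cap N'|\ge t+2-(t+1-\tau)=\tau+1.$$
If $P'\cap U=\emptyset$, then already
$$|N\cap P'|=t+3-|P\cap P'|\ge t+3-(t+2-\tau)=\tau+1.$$
Choose $c\in N'\cap U$ if that set is nonempty, and $c'\in P'\cap U$ if that set is nonempty. These two sets are disjoint. Make any remaining choices arbitrarily in $U$, keeping $c\ne c'$. ∎

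A tree can be coloured so that its edges use only a small reserved set of colours, while the other colours may be ordered freely.

**Lemma 9.** *Let $0\le w\le k$. Let $A$ be an $n$-weighted tree with maximum degree at most $w+3$ and bipartition $(V_0,V_1)$. Let $R\subseteq\Omega$ have size $2w+5$. There are linear orders $\rho_v$ of $R$, for $v\in V(A)$, with the following property.*

*Let $\lambda$ be any linear order of $\Omega\setminus R$. Form $\pi_v$ by inserting, after the first $w+3$ entries of $\rho_v$, the sequence $\lambda$ if $v\in V_0$ and its reverse if $v\in V_1$. Then $C(v)=\pi_v[d(v)]$ is a colouring of $A$.*

*Proof.* Put $L=n-2w-5$, and define
$$m(j)=\min\{L,\max\{0,j-w-3\}\},\qquad b(j)=j-m(j).$$
Both functions are nondecreasing, and
$$m(j)+m(n+1-j)=L,\qquad b(j)+b(n+1-j)=2w+6.$$
Thus every edge $uv$ satisfies $m(d(u))+m(d(v))\le L$ and $b(d(u))+b(d(v))\le2w+6$. Also $b(j)\ge\min\{j,w+3\}$ and $b(n-2)=2w+3$. Therefore $b\circ d$ is a $(2w+5)$-weighting of $A$.

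By Lemma 5, this weighting has a colouring by sets $B(v)\subseteq R$. Let $\rho_v$ be any order of $R$ that begins with $B(v)$.

Now $\pi_v[d(v)]$ consists of $B(v)$ and the first $m(d(v))$ entries of $\lambda$ if $v\in V_0$, or the last $m(d(v))$ entries if $v\in V_1$. For adjacent vertices these segments of $\lambda$ are disjoint. So $C(u)\cap C(v)=B(u)\cap B(v)$ for every edge $uv$, and $C$ is a colouring. ∎

## 4. Choosing the paths and the forests

In this section $H$ is a connected planar graph, not a cycle, with minimum degree at least 2 and girth at least $4k+100$. It is a subdivision of a connected multigraph $\Gamma$ of minimum degree at least 3, where loops are allowed and count twice. Degrees below are taken in $\Gamma$.

Each edge $e$ of $\Gamma$ corresponds to a *thread* of $H$, with $L_e$ edges, say. Put
$$r_e=\max\{0,\lfloor(L_e-9)/2\rfloor\},\qquad r(D)=\sum_{e\in D}r_e.$$
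Then $L_e\le2r_e+10$. Moreover $L_e\ge2r_e+9$ whenever $r_e\ge1$.

Let $Q$ be a connected subgraph of $\Gamma$ with $\nu$ vertices and $\nu+q$ edges, where $q\ge0$. The corresponding plane subgraph of $H$ contains a cycle and has $q+2$ faces, each of length at least $4k+100$. Hence $\sum_{e\in E(Q)}L_e\ge(2k+50)(q+2)$, and so
$$r(E(Q))\ge(k+25)(q+2)-5(\nu+q). \tag{2}$$
This is our only use of planarity.

For a connected subgraph $A$ of $\Gamma$, define
$$w(A)=\max_{v\in V(A)}(\deg v-3),\qquad\beta(A)=\sum_{v\in V(A)}(\deg v-2)\ \ge |V(A)|.$$
Call $A$ *light* if it is a tree and
$$r(E(A))+w(A)\le\beta(A)-|V(A)|. \tag{3}$$
A single vertex with no edges is light.

A *plan* consists of a set $F\subseteq E(\Gamma)$ and a designation of each component of $\Gamma-F$ as *free* or *fixed*, such that every free component is light. These components are the *clusters* of the plan. Let $M$ be the multigraph whose vertices are the clusters and whose edge set is $F$.

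**Lemma 10.** *There is a plan with the following properties.*

(a) *$F\ne\emptyset$, every $e\in F$ has $r_e\ge1$, and every free cluster $A$ has $w(A)<k$.*

(b) *Let $D\subseteq F$ be a nonempty edge set that is connected in $M$, and let $S$ be the set of free clusters it meets. Put $\varepsilon(D)=0$ if $D$ meets a fixed cluster, and $\varepsilon(D)=k-\max_{A\in S}w(A)$ otherwise. Then*
$$\sum_{e\in D}(k-r_e)<\sum_{A\in S}(k-w(A))-\varepsilon(D). \tag{4}$$

*Proof.* Choose a plan maximising
$$\Phi=\sum_{e\in F}(r_e-k)+\sum_{A\text{ free}}\bigl(k-w(A)-5\beta(A)\bigr),$$
and, subject to this, minimising $|F|$. Every free cluster has $w(A)<k$, since otherwise declaring it fixed would increase $\Phi$.

**The set $F$ is nonempty.** If $F=\emptyset$, the only cluster is $\Gamma$, which is not a tree, so $\Phi=0$. Compare this with the plan in which $F=E(\Gamma)$ and all vertices are free. If $\Gamma$ has $\nu$ vertices and $\nu+q$ edges, then $\beta(\Gamma)=2q\ge\nu$. By (2), this second plan has
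$$\Phi=r(E(\Gamma))-kq-(2q-\nu)-10q\ \ge\ 2(k+25)+8q-4\nu\ >\ 0.$$
So the chosen plan has $F\ne\emptyset$.

**Proof of (b).** Removing $D$ from $F$ merges all clusters met by $D$ into one cluster $Q$. Since $|F|$ decreases, any plan obtained in this way has strictly smaller $\Phi$. Declaring $Q$ fixed therefore gives
$$\sum_{e\in D}(k-r_e)<\sum_{A\in S}\bigl(k-w(A)-5\beta(A)\bigr). \tag{5}$$
This implies (4) when $D$ meets a fixed cluster.

Suppose now that $D$ meets only free clusters. Put
$$\nu=|V(Q)|,\qquad q=|D|-|S|=|E(Q)|-\nu\ge-1,\qquad z=r(D)-\sum_{A\in S}w(A).$$
We have $w(Q)=\max_{A\in S}w(A)$ and $\beta(Q)=\sum_{A\in S}\beta(A)$. Thus (4) is equivalent to
$$z+w(Q)>k(q+1). \tag{6}$$
Summing (3) over $A\in S$ gives
$$r(E(Q))\le z+\beta(Q)-\nu. \tag{7}$$

First let $q=-1$, so that $Q$ is a tree. If (6) fails, then $z+w(Q)\le0$, and (7) shows that $Q$ is light. Removing $D$ from $F$ and declaring $Q$ free then changes $\Phi$ by $-(z+w(Q))\ge0$. This contradicts the choice of the plan.

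Now let $q\ge0$. Inequality (5) says that
$$z>kq+5\beta(Q).$$
On the other hand, (2), (7) and $\nu\le\beta(Q)$ give
$$z\ge(k+25)(q+2)-5q-4\nu-\beta(Q)\ge k(q+2)-5\beta(Q).$$
Averaging these two inequalities yields $z>k(q+1)$, and (6) follows. This proves (b).

Finally, apply (4) to $D=\{e\}$. Its right side is at most $k$, so $r_e\ge1$. This completes (a). ∎

Fix such a plan. For $1\le t\le k$, call a cluster $A$ *busy in round $t$* if it is fixed, or if it is free and $t\le w(A)$.

**Lemma 11.** *There are spanning forests $T_1,\dots,T_k$ of $M$ such that:*

- *each component of $T_t$ contains at most one cluster that is busy in round $t$;*
- *each $e\in F$ is missing from at most $r_e$ of the forests.*

*Proof.* There is nothing to prove if $k=0$. Otherwise, for each $t$, identify all vertices of $M$ that are busy in round $t$, and let $\mathrm{rk}_t$ be the rank function of the resulting cycle matroid on $F$. Its independent sets are exactly the forests of $M$ with at most one busy cluster in each component.

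Replace each edge $e$ by $\max\{0,k-r_e\}$ parallel copies. An independent set contains at most one copy of each edge. By Fact B, it therefore suffices to show that
$$\sum_{e\in D}(k-r_e)\le\sum_{t=1}^k\mathrm{rk}_t(D)\qquad\text{for all }D\subseteq F.$$
Both sides are additive over the components of $D$ in $M$, because after the identification these components can share only the identified vertex. So assume that $D$ is nonempty and connected, and define $S$ as in Lemma 10.

If $D$ meets a cluster that is busy in round $t$, then $\mathrm{rk}_t(D)=|\{A\in S:w(A)<t\}|$. Otherwise the rank is one less than this number. The second case occurs in exactly $\varepsilon(D)$ rounds. Hence
$$\sum_{t=1}^k\mathrm{rk}_t(D)=\sum_{A\in S}(k-w(A))-\varepsilon(D),$$
and (4) completes the proof. ∎

## 5. Proof of Theorem 4

Let $(H,d)$ be a counterexample with the fewest vertices. Then $H$ is connected, and by Lemma 5 its minimum degree is at least 2.

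Suppose that $H$ is a cycle. Put $r=k+1$ and delete the interior of a subpath of length $2r+7$. Colour the remaining path by Lemma 5. Every overlap is at most $k+3$, so Lemma 6 extends this colouring to $H$, a contradiction.

Thus Section 4 applies. Take the plan of Lemma 10 and the forests of Lemma 11.

**Step 1: cutting the graph.** For $e\in F$ we have $r_e\ge1$, so $L_e\ge2r_e+9$. In the thread of $e$, choose a subpath $I_e$ of length $2r_e+7$ consisting of internal vertices of the thread. Call its two ends the *ports* of $e$.

Let $H'$ be obtained by deleting the interior vertices of all the paths $I_e$. It has fewer vertices than $H$, and every port has degree 1 in $H'$. Each cluster $A$ corresponds to a component $\widehat A$ of $H'$, which is a subdivision of $A$ with pendant paths attached.

If $A$ is fixed, colour $\widehat A$ using the minimality of $H$. For each port $x$ in $\widehat A$, choose an order $\pi_x$ of $\Omega$ that begins with $C(x)$.

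If $A$ is free, then $\widehat A$ is a tree of maximum degree $w(A)+3$. Apply Lemma 9 with $w=w(A)$ and any set $R_A$ of $2w(A)+5$ colours. Every order $\lambda_A$ of $\Omega\setminus R_A$ then determines orders $\pi_v$ and a colouring $C(v)=\pi_v[d(v)]$ of $\widehat A$.

**Step 2: choosing the orders $\lambda_A$.** Write $P_x^t=P^t(\pi_x)$ and $N_x^t=N^t(\pi_x)$. These sets are already determined for $t=0$. In round $t=1,\dots,k$ we determine them at every port.

If a cluster is busy in round $t$, these sets are already determined at its ports, and there is nothing to choose.

If $A$ is not busy, then in round $t$ we choose the $(t-w(A))$-th entry of $\lambda_A$ from the front and the $(t-w(A))$-th entry from the back. The available colours are those outside $P_x^{t-1}\cup N_x^{t-1}$, and this set is the same for all ports $x$ of $\widehat A$. Hence, given any one port $x$ of $\widehat A$ and any distinct available colours $c,c'$, we can make the choice so that
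$$P_x^t=P_x^{t-1}\cup\{c\},\qquad N_x^t=N_x^{t-1}\cup\{c'\}. \tag{8}$$

Let $\tau_e(t)$ be the number of forests among $T_1,\dots,T_t$ that contain $e$. We maintain the following invariant for every $e\in F$, with ports $x$ and $y$:
$$|P_x^t\cap N_y^t|\ge\tau_e(t)\qquad\text{and}\qquad|N_x^t\cap P_y^t|\ge\tau_e(t). \tag{9}$$
It holds trivially for $t=0$.

In round $t$, root each component of $T_t$ at its busy cluster if it has one. Otherwise choose any root, and make that root's choice arbitrarily. Process the remaining clusters, none of which is busy, with parents before children.

When processing $A$, let $e$ be the edge of $T_t$ to its parent. Let $x$ be the port of $e$ in $\widehat A$, and let $y$ be the other port. The sets $P_y^t$ and $N_y^t$ are already determined, and they contain $P_y^{t-1}$ and $N_y^{t-1}$. So Lemma 8 applies with
$$(P,N,P',N')=(P_x^{t-1},N_x^{t-1},P_y^t,N_y^t),\qquad\tau=\tau_e(t-1).$$
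Use the resulting colours $c,c'$ in (8).

This establishes (9) for every edge of $T_t$. For every other edge of $F$, (9) persists, because the sets only grow and $\tau_e(t)=\tau_e(t-1)$.

After round $k$, put the remaining colour, if there is one, in the middle of each $\lambda_A$. We now have a colouring of $H'$ with $C(x)=\pi_x[d(x)]$ at every port.

**Step 3: colouring the deleted paths.** Let $e\in F$ have ports $x$ and $y$. By Lemma 11, $\tau_e(t)\ge t-r_e$ for all $t$. So (9) says that $\pi_x$ and $\pi_y$ are $r_e$-opposed, and Lemma 7 gives
$$\operatorname{ov}(C(x),C(y))\le r_e+3.$$
Since $r_e\ge1$, Lemma 6 applies to $I_e$. Take $\alpha$ and $\alpha'$ to be the colours of the unique edges of $H'$ at $x$ and $y$.

The paths $I_e$ are pairwise disjoint, so these extensions combine to a colouring of $H$. This contradiction proves Theorem 4, and hence Theorem 1. ∎

## 6. Proof of Theorem 2

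Put $p=\lceil\sigma/2\rceil\ge4$ and $p'=\sigma+1-p=\lfloor\sigma/2\rfloor+1\ge p$.

**Construction.** Let $T$ be the rooted tree with all leaves at depth $2p$, in which a non-leaf vertex has $p-1$ children if its depth is even and $p'-1$ children if its depth is odd. Draw $T$ and a mirror image $T'$ in the plane with their leaves facing each other. Write $x'$ for the copy of $x$. Form $G$ as follows.

1. Join the two roots by an edge through the outer face.
2. Join each leaf $x$ to $x'$ by a new path of length $2p-6$.
3. Attach pendant edges to the vertices of these paths, including their ends, so that the degrees along each path are $p,p',p,\dots,p',p$.

The graph $G$ is planar. Vertices of $T$ and $T'$ have degree $p$ at even depth and $p'$ at odd depth.

Call an edge *tight* if the degrees of its ends sum to $\sigma+1$. All edges of $T$, of $T'$ and of the connecting paths are tight, and no edge has a larger degree sum. Hence $\sigma(G)=\sigma$ and $\Delta(G)=p'$.

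A cycle through the edge joining the roots contains a root-to-leaf path in each tree, so its length exceeds $4p$. Any other cycle contains at least two connecting paths and at least two edges of each tree. Its length is therefore at least $2(2p-6)+4=4p-8$, and two sibling leaves give equality. So the girth is $4p-8$.

**There is no strong $\sigma$-edge-colouring.** Suppose there is one. Let $C(v)$ be the set of colours on the edges at $v$, and take complements in the set of $\sigma$ colours. For an edge $xy$ of colour $a$ we have $C(x)\cap C(y)=\{a\}$. If $xy$ is tight, it follows that
$$C(y)=C(x)^c\cup\{a\}. \tag{10}$$

For $x\in V(T)$, put
$$\delta(x)=|C(x)\setminus C(x')|=|C(x')\setminus C(x)|.$$
The roots are adjacent, so $\delta=p-1$ at the root.

Let $y$ be a child of $x$, and let $a$ and $a'$ be the colours of $xy$ and $x'y'$. By (10),
$$C(y)\setminus C(y')=\bigl(C(x)^c\cup\{a\}\bigr)\cap\bigl(C(x')\setminus\{a'\}\bigr).$$
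Thus $\delta(y)\ge\delta(x)-1$ always, and $\delta(y)\ge\delta(x)$ if $a\in C(x')$.

We claim that every non-leaf $x$ with $\delta(x)\ge p-2$ has a child $y$ with $\delta(y)\ge p-2$. If $\delta(x)\ge p-1$, any child will do. If $\delta(x)=p-2$, then $|C(x)\cap C(x')|\ge2$. Only one edge at $x$ does not lead to a child, so some edge from $x$ to a child has its colour in $C(x')$. That child has the required property.

Descending from the root, we reach a leaf $x$ with $\delta(x)\ge p-2$. But by (10), two consecutive tight edges change the colour set by exchanging one element. The connecting path from $x$ to $x'$ consists of $2(p-3)$ tight edges, so $\delta(x)\le p-3$. This is a contradiction. ∎
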